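\documentclass{scrartcl}
\KOMAoptions{parskip=half, paper=a4, abstract=on}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\alph*)}}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{expl}[thm]{Example}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ad}{Ad}
\newcommand*{\aA}{\mathcal A}
\newcommand*{\aB}{\mathcal B}
\newcommand*{\aC}{\mathcal C}
\newcommand*{\dG}{\widehat G}
\newcommand*{\UZ}{UZ(\aB)}
\newcommand*{\Star}{$^*$\nobreakdash-}
\newcommand*{\rp}[1]{\langle #1\rangle_{\aB}}
\newcommand*{\lp}[1]{{}_{\aB}\langle #1\rangle}

\title{A Short Proof of the Classification of Free Actions of Compact Abelian Groups}
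\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Schwieger and Wagner classified the free actions of a compact Abelian group on unital C\Star algebras by the Picard group of the fixed point algebra and group cohomology. We give a short, self-contained proof of the full classification, including the existence criterion. It needs neither the construction of an involution nor the theory of Fell bundles.
\end{abstract}

\section{Introduction}

This article gives a short proof of the classification of free actions of a compact Abelian group $G$ on unital C\Star algebras. Freeness is meant in the sense of Rieffel's saturated actions \cite{Ph87,Ri90}. The ergodic case goes back to Olesen, Pedersen and Takesaki \cite{OPT80} and to Albeverio and H\o egh-Krohn \cite{AH80}. An arbitrary unital fixed point algebra $\aB$ was treated by Schwieger and Wagner \cite{SW1}. They attach to a free action a homomorphism $\varphi:\dG\to\Pic(\aB)$. Their main theorem says that the equivalence classes of free actions with a given $\varphi$, if there are any, carry a simply transitive action of $H^2_\varphi(\dG,\UZ)$, where $\UZ$ is the group of central unitaries. They also show that such free actions exist exactly when a class $\chi(\varphi)\in H^3_\varphi(\dG,\UZ)$ vanishes.

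The longest step is to pass from a \emph{factor system}, a family of equivalence bimodules with an associative product, to a C\Star algebra. A factor system comes without an involution. In \cite[Section~4]{SW1} one is built from adjoints of Hilbert module maps, its algebraic laws are verified, and the resulting \Star algebra is represented and completed. Machado and Wagner \cite{MW25} use the same definition in their classification of saturated Fell bundles and check the Fell bundle axioms for it. Buss, Meyer and Zhu \cite[Section~3]{BMZ13} had earlier identified such families with saturated Fell bundles. To get from a Fell bundle to a unique action, one then appeals to cross-sectional algebras and amenability \cite{Ex17}. For compact quantum groups, the reconstruction in \cite{SW3} adapts the duality theory of Neshveyev \cite{Ne14}.

Our observation is that the involution does not have to be constructed. We let the bimodules act on a Hilbert space by creation operators, which requires only the product and the inner products. This gives closed operator spaces $X_\pi$, $\pi\in\dG$, with $X_\pi^*X_\pi=\aB=X_\pi X_{-\pi}$. A left inverse equals a right inverse, so $X_\pi^*=X_{-\pi}$. Hence the closed span of the $X_\pi$ is already a C\Star algebra, and no axioms remain to be checked. The argument applies to every representation of the factor system. Applied to a direct sum of two representations, it also yields uniqueness.

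Several ingredients are borrowed. The relations in Definition~\ref{def:rep} and the creation operators come from the work of Pimsner \cite{Pi97} and Fowler \cite{Fo02} on Toeplitz representations. Injectivity by averaging is the usual argument for gauge-invariant uniqueness theorems (see, e.g., \cite{aHR97}). That inverse bimodules determine the involution is also the idea behind \cite{BMZ13}, and \cite{MW25} records an elementwise form of our identity \eqref{eq:key} inside a given Fell bundle. The cocycle computations follow Eilenberg and Mac~Lane \cite{EM47}, as do those in \cite{SW1} and in the theory of strongly graded rings \cite{CG03,Ka68}. We claim no novelty for them, but give them in full. No result of \cite{SW1} or of its sequels is used.

Sections~\ref{sec:prel} and~\ref{sec:free} fix notation and prove two known elementary lemmas. Section~\ref{sec:constr} contains the new argument; its three lemmas replace \cite[Sections~4.2--4.5 and the proof of Theorem~5.2]{SW1}. In Section~\ref{sec:class} we deduce the main theorem \cite[Theorem~5.8 and Corollary~5.9]{SW1} as Theorem~\ref{thm:main} and Corollary~\ref{cor:main}, and the existence criterion \cite[Theorem~5.14]{SW1} as Theorem~\ref{thm:exist}. Two examples follow in Section~\ref{sec:expl}.

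\section{Preliminaries and Notations}\label{sec:prel}

Throughout, $\aB$ is a unital C\Star algebra and $G$ is a compact Abelian group with normalized Haar measure. The dual group $\dG$ is written additively. No separability is assumed. For subspaces $X,Y$ of a C\Star algebra, $XY$ denotes the \emph{closed linear span} of the products $xy$. This multiplication of subspaces is associative.

\subsubsection*{C\Star Dynamical Systems}

A \emph{system} $(\aA,G,\alpha)$ is a strongly continuous action of $G$ on a unital C\Star algebra $\aA$ with fixed point algebra $\aB$. Two systems are \emph{equivalent} if some equivariant \Star isomorphism between them is the identity on $\aB$. For $\pi\in\dG$ put
\[
A(\pi):=\{x\in\aA \mid \alpha_g(x)=\pi(g)x \text{ for all } g\in G\},
\qquad
P_\pi(x):=\int_G\overline{\pi(g)}\,\alpha_g(x)\,dg .
\]
The map $P_\pi$ is a contractive projection onto the isotypic component $A(\pi)$ and vanishes on the other components. The components span a dense subspace of $\aA$, and $A(\pi)^*=A(-\pi)$. Moreover, $P_0(x^*x)=0$ implies $x=0$.

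\subsubsection*{Equivalence Bimodules}

An \emph{equivalence bimodule} is a $\aB$-bimodule $M$ that is a full left and a full right Hilbert $\aB$-module, with each action compatible with the other inner product and with $\lp{x,y}z=x\rp{y,z}$ (see \cite[Chapter~3]{RW98}). An \emph{isomorphism} is a bijective bimodule map preserving both inner products. The completed tensor product $M\otimes_\aB N$ is again an equivalence bimodule, with
\[
\rp{x\otimes y,x'\otimes y'}=\rp{y,\rp{x,x'}y'} .
\]
Under this product the isomorphism classes form the group $\Pic(\aB)$.

We also use induced representations \cite[Section~2.4]{RW98}. If $\aB$ is unitally represented on a Hilbert space $K$, then $\langle y\otimes\xi,y'\otimes\xi'\rangle:=\langle\xi,\rp{y,y'}\xi'\rangle$ is a positive semidefinite form on $M\otimes_{\mathrm{alg}}K$. On its Hausdorff completion $M\otimes_\aB K$, the formula $b(y\otimes\xi):=by\otimes\xi$ defines a unital \Star representation of~$\aB$.

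\begin{lemma}\label{lem:schur}
Let $M$ and $N$ be equivalence bimodules.
\begin{enumerate}
\item An element of $\aB$ is determined by its left action on $M$.
\item A bijective bimodule map $S:N\to M$ that preserves the right inner product is an isomorphism.
\item If $S:N\to M$ is an isomorphism, then $u\mapsto uS$ is a bijection from $\UZ$ onto the set of all isomorphisms $N\to M$.
\end{enumerate}
\end{lemma}

\begin{proof}
A dense ideal of $\aB$ contains $1$, so $1=\sum_i\lp{e_i,f_i}$ for finitely many $e_i,f_i\in M$. Then $b=\sum_i\lp{be_i,f_i}$ for all $b\in\aB$, which gives (a). Part (b) follows from (a) and
\[
\lp{Sx,Sy}Sz=S(x\rp{y,z})=\lp{x,y}Sz .
\]
For (c), each $uS$ is clearly an isomorphism, and it determines $u$ by (a). Any isomorphism $N\to M$ equals $TS$ for an automorphism $T$ of $M$, and
\[
Tx=T\Bigl(\sum_i e_i\rp{f_i,x}\Bigr)=\sum_i (Te_i)\rp{f_i,x}=ux,
\qquad u:=\sum_i\lp{Te_i,f_i}.
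\]
Since $T$ is left $\aB$-linear, $u$ is central by (a). Finally, $uu^*=\sum_i\lp{Te_i,Tf_i}=1$.
\end{proof}

\subsubsection*{Group Cohomology}

Right multiplication by $u\in\UZ$ is an automorphism of each equivalence bimodule $M$. Hence $xu=\Phi_M(u)x$ for a unique $\Phi_M(u)\in\UZ$ and all $x\in M$. By uniqueness, $\Phi_M$ is multiplicative, depends only on the class of $M$, and satisfies $\Phi_{M\otimes_\aB N}=\Phi_M\Phi_N$ and $\Phi_\aB=\mathrm{id}$. A homomorphism $\varphi:\dG\to\Pic(\aB)$ therefore makes $\UZ$ a $\dG$-module via $\pi.u:=\Phi_{\varphi(\pi)}(u)$.

We write $C^n$ for the group of normalized cochains, that is, maps $\dG^n\to\UZ$ that equal $1$ whenever an argument is $0$. The groups of cocycles and coboundaries are $Z^n_\varphi$ and $B^n_\varphi$, and their quotient is $H^n_\varphi(\dG,\UZ)$ (see \cite[Chapter~IV]{Ma95}). For $k\in C^1$ and $h\in C^2$ the differentials are
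\begin{align*}
dk(\pi,\rho)&=(\pi.k(\rho))\;k(\pi+\rho)^{-1}\,k(\pi),\\
dh(\pi,\rho,\sigma)&=(\pi.h(\rho,\sigma))\;h(\pi+\rho,\sigma)^{-1}\,h(\pi,\rho+\sigma)\,h(\pi,\rho)^{-1},
\end{align*}
and $a\in C^3$ is a cocycle if and only if
\begin{equation}\label{eq:3cocycle}
a(\pi+\rho,\sigma,\tau)\,a(\pi,\rho,\sigma+\tau)
=a(\pi,\rho,\sigma)\,a(\pi,\rho+\sigma,\tau)\,(\pi.a(\rho,\sigma,\tau)).
\end{equation}

\section{Free Actions and Their Isotypic Components}\label{sec:free}

A system $(\aA,G,\alpha)$ is called \emph{free} if the functions $f_{x,y}(g):=x\alpha_g(y)$, $x,y\in\aA$, span a dense subspace of the crossed product $\aA\rtimes_\alpha G$. The following reformulation is well known (cf.\ \cite[Section~7.1]{Ph87}). We prove it for completeness.

\begin{lemma}\label{lem:free}
A system is free if and only if $A(-\pi)A(\pi)=\aB$ for all $\pi\in\dG$.
\end{lemma}

\begin{proof}
For $c\in\aA$ let $c\pi$ denote the function $g\mapsto\pi(g)c$. These functions span a dense subspace of $C(G,\aA)$, and so of the crossed product. If $A(-\pi)A(\pi)=\aB$, then $1$ is a finite sum $\sum_i x_iy_i$ with $y_i\in A(\pi)$, and $c\pi=\sum_i f_{cx_i,y_i}$. So the condition is sufficient.

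Conversely, $b\mapsto b\pi$ is an injective, hence isometric, \Star homomorphism $\aB\to\aA\rtimes_\alpha G$. For the projection $p:=1\pi$, convolution gives
\[
p*f_{x,y}*p=P_0\bigl(xP_\pi(y)\bigr)\pi=\bigl(P_{-\pi}(x)P_\pi(y)\bigr)\pi .
\]
If the system is free, approximate $p$ by sums of functions $f_{x,y}$ and compress by $p$. This shows that the closed ideal $A(-\pi)A(\pi)$ of $\aB$ contains $1$.
\end{proof}

In a free system each $A(\pi)$ is thus an equivalence bimodule with inner products $xy^*$ and $x^*y$. Multiplication defines a bimodule map
\begin{equation}\label{eq:canonical}
A(\pi)\otimes_\aB A(\rho)\to A(\pi+\rho)
\end{equation}
that preserves the right inner product. It is onto, and hence an isomorphism, because $A(\pi+\rho)=A(\pi)A(-\pi)A(\pi+\rho)\subseteq A(\pi)A(\rho)$. Consequently $\varphi_\aA(\pi):=[A(\pi)]$ is a homomorphism $\dG\to\Pic(\aB)$, and equivalent systems yield the same homomorphism. We denote by $\Ext(\aB,G,\varphi)$ the set of equivalence classes of free systems with $\varphi_\aA=\varphi$.

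\section{Construction of Free Actions from Factor Systems}\label{sec:constr}

From now on we fix a homomorphism $\varphi:\dG\to\Pic(\aB)$. The goal of this section is to identify $\Ext(\aB,G,\varphi)$ with the set of factor systems up to equivalence.

\subsection{Factor Systems and Their Representations}

\begin{defn}\label{def:fs}
Let $M_\pi\in\varphi(\pi)$, $\pi\in\dG$, be equivalence bimodules with $M_0=\aB$. A \emph{product} on $(M_\pi)$ is a family $\Psi$ of isomorphisms
\[
\Psi_{\pi,\rho}:M_\pi\otimes_\aB M_\rho\to M_{\pi+\rho},\qquad x\otimes y\mapsto xy,
\]
such that $\Psi_{0,\pi}$ and $\Psi_{\pi,0}$ are the module actions. An associative product is called a \emph{factor system}. An \emph{equivalence} between factor systems on $(M_\pi)$ and $(M'_\pi)$ is a family of isomorphisms $T_\pi:M_\pi\to M'_\pi$ with $T_{\pi+\rho}(xy)=T_\pi(x)T_\rho(y)$.
\end{defn}

The maps \eqref{eq:canonical} form the \emph{canonical factor system} of a free system.

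\begin{rmk}
By Lemma~\ref{lem:schur}, the component $T_0$ of an equivalence is multiplication by a unitary $u$. Multiplicativity gives $u^2=u$, so $T_0=\mathrm{id}$. In the same way, associativity for the triples $(0,0,\pi)$ and $(\pi,0,0)$ shows that it suffices to normalize $\Psi_{0,0}$ in a factor system. Thus our definition agrees with \cite[Definition~4.5]{SW1}.
\end{rmk}

\begin{defn}\label{def:rep}
Let $\Psi$ be a factor system. Let $\aC$ be a C\Star algebra containing $\aB$ as a unital C\Star subalgebra, and let $\gamma$ be an action of $G$ on $\aC$ by \Star automorphisms, not necessarily continuous. A \emph{representation} of $\Psi$ in $(\aC,\gamma)$ is a family of linear maps $t:M_\pi\to\aC$, $\pi\in\dG$, which is the inclusion on $M_0=\aB$ and satisfies
\begin{equation}\label{eq:rep}
t(x)t(y)=t(xy),\qquad t(x)^*t(x')=\rp{x,x'},\qquad \gamma_g(t(x))=\pi(g)t(x)
\end{equation}
for all $x,x'\in M_\pi$, $y\in M_\rho$ and $g\in G$. We write $\aA_t$ for the closed linear span of all the spaces $t(M_\pi)$.
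\end{defn}

The next lemma is the central step of the proof.

\begin{lemma}\label{lem:key}
For every representation $t$ of $\Psi$, the space $\aA_t$ is a C\Star algebra and $(\aA_t,G,\gamma)$ is a free system. Moreover, $t$ is an equivalence from $\Psi$ to the canonical factor system of~$\aA_t$.
\end{lemma}

\begin{proof}
By the second relation in \eqref{eq:rep}, $t$ is isometric on $M_\pi$. So $X_\pi:=t(M_\pi)$ is closed. Surjectivity of $\Psi_{\pi,\rho}$ gives $X_\pi X_\rho=X_{\pi+\rho}$, and fullness of $M_\pi$ gives $X_\pi^*X_\pi=\aB=X_0$. Therefore
\begin{equation}\label{eq:key}
X_\pi^*=X_\pi^*\aB=X_\pi^*X_\pi X_{-\pi}=\aB X_{-\pi}=X_{-\pi}.
\end{equation}
Hence $\sum_\pi X_\pi$ is a $\gamma$-invariant \Star subalgebra of $\aC$, and its closure $\aA_t$ is a C\Star algebra. The action is strongly continuous on this subalgebra and hence on $\aA_t$. The projection $P_\pi$ maps the subalgebra onto the closed space $X_\pi$, so $X_\pi$ is the $\pi$-isotypic component of $\aA_t$. In particular, the fixed point algebra is $\aB$, and the system is free by Lemma~\ref{lem:free}. The last claim follows from \eqref{eq:rep} and Lemma~\ref{lem:schur}(b).
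\end{proof}

\subsection{Existence and Uniqueness}

\begin{lemma}\label{lem:fock}
Every factor system has a representation.
\end{lemma}

\begin{proof}
Represent $\aB$ faithfully and unitally on a Hilbert space $K$ and put
\[
H:=\bigoplus_{\sigma\in\dG}M_\sigma\otimes_\aB K .
\]
The induced representation of $\aB$ on $H$ is faithful, since the summand for $\sigma=0$ is $K$. We use it to regard $\aB$ as a subalgebra of $\aC:=\mathcal L(H)$.

Let $D$ be the algebraic direct sum of the spaces $M_\sigma\otimes_{\mathrm{alg}}K$. For $x\in M_\pi$ define $t(x)$ on $D$ by $t(x)(y\otimes\xi):=xy\otimes\xi$. It maps distinct summands into distinct summands. Since $\rp{xy,x'y'}=\rp{y,\rp{x,x'}y'}$ for $x,x'\in M_\pi$ and $y,y'\in M_\sigma$, we obtain
\[
\langle t(x)v,t(x')v'\rangle=\langle v,\rp{x,x'}v'\rangle\qquad\text{for all } v,v'\in D.
\]
In particular $\|t(x)v\|\le\|x\|\,\|v\|$, so $t(x)$ defines a bounded operator on $H$. The displayed identity is then the second relation in \eqref{eq:rep}. The first is the associativity of $\Psi$. The third holds for $\gamma_g:=\Ad U_g$, where $U_g$ is multiplication by $\sigma(g)$ on $M_\sigma\otimes_\aB K$.
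\end{proof}

\begin{lemma}\label{lem:unique}
If $t$ and $t'$ are representations of the same factor system, then the systems $\aA_t$ and $\aA_{t'}$ are equivalent.
\end{lemma}

\begin{proof}
Embed $\aB$ diagonally into $\aC\oplus\aC'$. Then $s(x):=(t(x),t'(x))$ is a representation in $(\aC\oplus\aC',\gamma\oplus\gamma')$. By Lemma~\ref{lem:key}, $\aA_s$ is a system with fixed point algebra $\aB$. The first coordinate projection $q:\aA_s\to\aA_t$ is an equivariant \Star homomorphism and the identity on $\aB$. It has dense range, so it is onto. If $q(c)=0$, then
\[
P_0(c^*c)=q\bigl(P_0(c^*c)\bigr)=P_0\bigl(q(c^*c)\bigr)=0,
\]
and hence $c=0$. Thus $\aA_s$ is equivalent to $\aA_t$ and, by symmetry, to $\aA_{t'}$.
\end{proof}

We may therefore write $\aA_\Psi$ for the system $\aA_t$, where $t$ is any representation of $\Psi$.

\begin{thm}\label{thm:bij}
The assignment $\Psi\mapsto\aA_\Psi$ induces a bijection from the equivalence classes of factor systems for $\varphi$ onto $\Ext(\aB,G,\varphi)$. Its inverse sends a free system to its canonical factor system.
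\end{thm}

\begin{proof}
If $T$ is an equivalence from $\Psi$ to $\Psi'$ and $t'$ is a representation of $\Psi'$, then $t'\circ T$ is a representation of $\Psi$ with the same range. Conversely, an equivalence of free systems restricts to an equivalence of their canonical factor systems. So both maps are defined on classes. By Lemma~\ref{lem:key}, the canonical factor system of $\aA_\Psi$ is equivalent to $\Psi$; in particular, $\varphi_{\aA_\Psi}=\varphi$. Finally, for a free system $\aA$ the inclusions $A(\pi)\subseteq\aA$ form a representation $t$ of its canonical factor system, and $\aA_t=\aA$.
\end{proof}

In particular, any free system whose canonical factor system is $\Psi$, such as the one built in \cite{SW1}, is equivalent to $\aA_\Psi$.

\section{Classification of Free Actions}\label{sec:class}

It remains to count factor systems. Fix bimodules $M_\pi\in\varphi(\pi)$ with $M_0=\aB$. Below, $x,y,z,w$ denote arbitrary elements of $M_\pi,M_\rho,M_\sigma,M_\tau$, respectively. Since products of such elements span dense subspaces, Lemma~\ref{lem:schur}(a) allows us to compare their coefficients.

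Because $\varphi$ is a homomorphism, there is a product $\Psi$ on $(M_\pi)$, possibly not associative. By Lemma~\ref{lem:schur}(c), the products on $(M_\pi)$ are exactly the families
\[
h\Psi:=\bigl(h(\pi,\rho)\Psi_{\pi,\rho}\bigr)_{\pi,\rho},\qquad h\in C^2,
\]
and $h$ is unique. The two bracketings of a triple product are both isomorphisms $M_\pi\otimes_\aB M_\rho\otimes_\aB M_\sigma\to M_{\pi+\rho+\sigma}$. So the same lemma provides a unique map $a_\Psi:\dG^3\to\UZ$ with
\begin{equation}\label{eq:assoc}
(xy)z=a_\Psi(\pi,\rho,\sigma)\,x(yz).
\end{equation}
It is normalized, since the $\Psi_{\pi,\rho}$ are balanced bimodule maps. The product $\Psi$ is a factor system if and only if $a_\Psi=1$.

\begin{lemma}\label{lem:twist}
For every product $\Psi$ and every $h\in C^2$ we have $a_{h\Psi}=a_\Psi\,(dh)^{-1}$.
\end{lemma}

\begin{proof}
Replacing $\Psi$ by $h\Psi$ multiplies $(xy)z$ by $h(\pi+\rho,\sigma)\,h(\pi,\rho)$. Since $xu=(\pi.u)x$ for $u\in\UZ$, it multiplies $x(yz)$ by $h(\pi,\rho+\sigma)\,(\pi.h(\rho,\sigma))$.
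\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be a compact Abelian group, $\aB$ a unital C\Star algebra and $\varphi:\dG\to\Pic(\aB)$ a homomorphism. Choose $M_\pi\in\varphi(\pi)$ with $M_0=\aB$.
\begin{enumerate}
\item Every class in $\Ext(\aB,G,\varphi)$ contains $\aA_\Psi$ for some factor system $\Psi$ on $(M_\pi)$.
\item If $\Psi$ is one factor system on $(M_\pi)$, then the factor systems on $(M_\pi)$ are exactly the products $\omega\Psi$ with $\omega\in Z^2_\varphi$.
\item For such $\Psi$ and $\omega$, the systems $\aA_\Psi$ and $\aA_{\omega\Psi}$ are equivalent if and only if $\omega\in B^2_\varphi$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Transport the canonical factor system along isomorphisms $A(\pi)\to M_\pi$, taking the identity for $\pi=0$, and apply Theorem~\ref{thm:bij}.

(b) By Lemma~\ref{lem:twist}, $a_{\omega\Psi}=(d\omega)^{-1}$ for every $\omega\in C^2$.

(c) By Theorem~\ref{thm:bij}, the two systems are equivalent if and only if $\Psi$ and $\omega\Psi$ are. The families of automorphisms $T_\pi$ of $M_\pi$ with $T_0=\mathrm{id}$ are given by $T_\pi(x)=k(\pi)x$ with $k\in C^1$. Such a family is an equivalence from $\Psi$ to $\omega\Psi$ if and only if
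\[
k(\pi+\rho)\,xy=\omega(\pi,\rho)\,k(\pi)\,(\pi.k(\rho))\,xy
\]
for all $x$ and $y$, that is, if and only if $\omega=d(k^{-1})$.
\end{proof}

\begin{cor}\label{cor:main}
If $\Ext(\aB,G,\varphi)\neq\emptyset$, then $[\omega].[\aA_\Psi]:=[\aA_{\omega\Psi}]$ defines a simply transitive action of $H^2_\varphi(\dG,\UZ)$ on $\Ext(\aB,G,\varphi)$. It does not depend on the choice of $(M_\pi)$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, the group $Z^2_\varphi$ acts simply transitively on the factor systems on $(M_\pi)$, and $\Ext(\aB,G,\varphi)$ is the set of orbits of the subgroup $B^2_\varphi$. For the last claim, note that an equivalence from $\Psi$ to $\Psi'$ is left $\aB$-linear, so it is also an equivalence from $\omega\Psi$ to $\omega\Psi'$.
\end{proof}

\subsection*{The Obstruction to Existence}

\begin{lemma}\label{lem:pentagon}
For every product $\Psi$ we have $a_\Psi\in Z^3_\varphi$, and the cohomology class of $a_\Psi$ depends only on $\varphi$.
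\end{lemma}

\begin{proof}
Put $a:=a_\Psi$. We rebracket a fourfold product by \eqref{eq:assoc}, first through $(xy)(zw)$, and then through $(x(yz))w$ and $x((yz)w)$:
\begin{align*}
((xy)z)w&=a(\pi+\rho,\sigma,\tau)\,a(\pi,\rho,\sigma+\tau)\;x(y(zw)),\\
((xy)z)w&=a(\pi,\rho,\sigma)\,a(\pi,\rho+\sigma,\tau)\,(\pi.a(\rho,\sigma,\tau))\;x(y(zw)).
\end{align*}
Comparing coefficients gives \eqref{eq:3cocycle}. By Lemma~\ref{lem:twist}, all products on $(M_\pi)$ give the same class. Transporting $\Psi$ to other representatives of the $\varphi(\pi)$ leaves $a_\Psi$ unchanged, because isomorphisms are left $\aB$-linear.
\end{proof}

The class $\chi(\varphi):=[a_\Psi]\in H^3_\varphi(\dG,\UZ)$ is the \emph{characteristic class} of \cite{SW1}, where $a_\Psi$ is denoted by $d_M\Psi$.

\begin{thm}\label{thm:exist}
The set $\Ext(\aB,G,\varphi)$ is non-empty if and only if $\chi(\varphi)$ vanishes.
\end{thm}

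\begin{proof}
Fix a product $\Psi$ on $(M_\pi)$. By Theorems~\ref{thm:bij} and~\ref{thm:main}(a), the set is non-empty if and only if $h\Psi$ is associative for some $h\in C^2$. By Lemma~\ref{lem:twist}, this means that $a_\Psi=dh$ for some $h\in C^2$.
\end{proof}

\section{Examples}\label{sec:expl}

We close with two classical special cases.

\begin{expl}
Let $\aB=\mathbb C$. Then we may take $M_\pi=\mathbb C$ for all $\pi$, and a factor system is a normalized $\mathbb T$-valued 2-cocycle $\omega$. For $K=\mathbb C$, Lemma~\ref{lem:fock} produces the operators $\delta_\sigma\mapsto\omega(\pi,\sigma)\delta_{\pi+\sigma}$ on $\ell^2(\dG)$, whose closed span is the twisted group C\Star algebra. Corollary~\ref{cor:main} becomes the classification of free ergodic actions by $H^2(\dG,\mathbb T)$ from \cite{AH80,OPT80}.
\end{expl}

\begin{expl}
Let $G=\mathbb T$. The cohomology of $\dG=\mathbb Z$ vanishes in degrees $2$ and $3$ for all coefficients. Hence every equivalence bimodule $M$ is isomorphic to the component $A(1)$ of a free system, and this system is unique up to equivalence. It is the crossed product of $\aB$ by $M$ of Abadie, Eilers and Exel \cite{AEE98}, with its dual action.
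\end{expl}

\end{document}
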